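# A spherical Schur algebra acts on the topological Hochschild homology of Chen–Khovanov spectra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lawson, Lipshitz and Sarkar identified the topological Hochschild homologies of the $n+1$ spectral Chen–Khovanov bimodules of an $(n,n)$-tangle with annular Khovanov spectra. We show that these spectra are the weight spaces of a single perfect module over a lift of the Schur algebra to the sphere spectrum, and that this module is an invariant of the annular closure. The same holds for quantum THH over a finite cyclic group. In particular $U_q(\mathfrak{sl}_2)$ acts, with all its relations and divided powers. This answers a question of Akhmechet–Gerhardt–Willis and proves a conjecture of Akhmechet–Krushkal–Willis. We deduce an integral Weyl symmetry and a wedge decomposition at every prime.

## 1. Introduction

### Known results

Let $T$ be an oriented $(n,n)$-tangle diagram with oriented annular closure $L$. Lawson, Lipshitz and Sarkar lifted the platform algebras and tangle bimodules of Chen–Khovanov and Stroppel to spectra. They proved [LLS, Theorem 8] that, for $0\le k\le n$,

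$$\mathrm{THH}^k(T):=\mathrm{THH}(\mathscr A_n^{n-k,k};\mathscr X_T^{n-k,k})\simeq \mathscr{AX}_L^{\,n-2k}\{n-2k\}. \tag{1}$$

The right side is the annular Khovanov spectrum in annular degree $n-2k$, with shifted quantum grading.

The strongest extension of (1) that I know is due to Akhmechet, Gerhardt and Willis. For a cyclic group $G=\langle q\rangle$ they define a spectrum with $G$-action $q\mathrm{THH}^k(T)$, which is $\mathrm{THH}^k(T)$ when $G=1$. For finite $G$ they identify it with the corresponding part of the quantum annular spectrum of [AKW1]; see [AGW, Theorems 1.1 and 1.2].

These theorems treat each $k$ separately. On homology, the $n+1$ pieces are the weight spaces of a representation of $\mathfrak{sl}_2$ [GLW], or of $U_q(\mathfrak{sl}_2)$ [BPW, Theorem B]. For spectra the following was known.

* For $G=1$, each of $E,F,H$ lifts to a self-map [AKW2, Theorem 1.1]. The relations were left open there, and are still listed as open in [AGW].
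* For finite $G\neq1$, the generator $K$ lifts [AKW1]. That the whole action lifts is [AKW1, Conjecture 1.4].

Question 1.3 of [AGW] asks whether $q\mathrm{THH}$ naturally carries an action of $U_q(\mathfrak{sl}_2)$ in any sense.

### New results

Fix a cyclic group $G=\langle q\rangle$, which may be trivial or infinite. Put $\Bbbk=\mathbb Z[G]$ and $R=\mathbb S[G]$, so that $R$-modules are spectra with $G$-action. Let $S_n$ be the $q$-Schur algebra $S_q(2,n)$ over $\Bbbk$. It is a quotient of Lusztig's idempotented integral form of $U_q(\mathfrak{sl}_2)$, generated by weight idempotents $1_\ell$ and divided powers $E^{(a)},F^{(a)}$.

**Theorem A.** *There are associative ($\mathbb E_1$) $R$-algebras $\mathbf S_n$ and algebra maps $\mathbf S_{n+2}\to\mathbf S_n$ such that $\mathbf S_n$ is a free $R$-module of rank $\binom{n+3}{3}$ and $\pi_0\mathbf S_n=S_n$. Each $T$ as above determines a graded perfect $\mathbf S_n$-module $\mathbf X(T)$ with these properties.*

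1. *The summand $1_\ell\mathbf X(T)$ is the quantum annular spectrum of $L$ in annular degree $\ell$. Hence, for finite $G$,*
$$1_{n-2k}\mathbf X(T)\simeq q\mathrm{THH}^k(T),\qquad \mathbf X(T)\simeq\bigvee_{k=0}^n q\mathrm{THH}^k(T).$$
*For $G=1$ these equivalences preserve the quantum grading of [LLS].*
2. *The induced action on homology is that of [GLW, BPW].*
3. *Up to equivalence of graded $\mathbf S_n$-modules, $\mathbf X(T)$ depends only on the annular link $L$. Presentations of $L$ with different $n$ give equivalent modules after restriction to the algebra with larger index.*
4. *Births, deaths and saddles induce module maps lifting the usual maps on homology.*

**Corollary B.** *Let $G$ be finite.*

1. *There is a ring homomorphism $S_n\to\pi_0\mathrm{End}_R\big(\bigvee_k q\mathrm{THH}^k(T)\big)$ lifting the action on homology. Thus every relation of the integral quantum group holds up to equivariant homotopy. For $G=1$ this includes $[E,F]=H$, $[H,E]=2E$ and $[H,F]=-2F$.*
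2. *There are equivalences of $R$-modules $q\mathrm{THH}^k(T)\simeq q\mathrm{THH}^{n-k}(T)$.*
3. *For each prime $p$ there are graded $p$-local spectra $Y_n,Y_{n-2},\dots$, depending only on $L$ and $n$, such that for every $k$*
$$\mathrm{THH}^k(T)_{(p)}\simeq\bigvee_{\substack{0\le i\le\min(k,n-k)\\ p\,\nmid\,\binom{n-2i}{k-i}}}Y_{n-2i}.$$

Section 6 transfers the action to the cohomological convention of [AKW1], which proves the conjecture stated there.

The approach of [AKW2] builds moduli spaces for each generator, and has to deal with cancelling signs. We instead lift the cube of resolutions to a Temperley–Lieb category over the sphere spectrum, whose definition involves no signs. The annular spectrum is the image of this lift under a functor $\Phi$, so the endomorphism ring spectrum of $\Phi$ acts on it. An Ext-vanishing theorem computes that ring spectrum.

**Scope and credit.** We use (1) and its extension in [AGW] as inputs, and transport the action to THH along them. Finiteness of $G$ in A(1) is needed only to quote [AGW, Theorem 1.2]. We do not compare our maps with those of [AKW2], and we do not claim invariance under movie moves. The homological link between annular cobordisms and the Temperley–Lieb category is in [BPW, Theorem 6.3]. Section 2 is a direct proof of a form of Ringel duality (see [Do]), using the basis of Frenkel–Khovanov [FK]. Tilting objects are lifted to the sphere in a different setting in [FTY].

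## 2. Temperley–Lieb and Schur algebras

A *matching* $t:m\to m'$ is a crossingless tangle without closed components, with $m$ bottom and $m'$ top endpoints, up to isotopy. It is a *cup diagram* if no arc joins two bottom points, and a *cap diagram* if no arc joins two top points. A matching with $s$ through strands factors uniquely as a cap diagram $m\to s$ followed by a cup diagram $s\to m'$.

Let $\mathrm{TL}(m,m')$ be the free $\Bbbk$-module on matchings. Composition is stacking, with each closed circle replaced by $q+q^{-1}$.

Give an oriented crossingless tangle the *weight* $q^{a-b}$, where $a$ counts the maxima and $b$ the minima that are traversed from left to right. This weight is isotopy invariant and multiplicative. The two orientations of a circle have weights $q$ and $q^{-1}$.

Let $V(m)$ be free on the words $\epsilon\in\{+,-\}^m$, where $+$ means "oriented upward". For a matching $t$, the $(\epsilon',\epsilon)$ entry of the matrix $V(t)$ is the weight of the orientation of $t$ with these boundary values, or $0$ if there is none. This defines a representation of TL. On a cup and a cap it is

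$$1\mapsto(+-)+q^{-1}(-+);\qquad (+-)\mapsto q,\quad(-+)\mapsto1,\quad(++),(--)\mapsto0.$$

If $\bar t:m'\to m$ is the reflection of $t$, these formulas give

$$V(t)^{\mathsf T}=q^{(m-m')/2}\,V(\bar t). \tag{2}$$

Let $1_\ell$ project onto the words with $\sum\epsilon_i=\ell$, and put $K=\sum q^\ell1_\ell$ and $H=\sum\ell\,1_\ell$. Writing $\epsilon^i$ for $\epsilon$ with its $i$th letter changed, set

$$E\epsilon=\sum_{\epsilon_i=-}(-1)^{i-1}q^{\sum_{j>i}\epsilon_j}\epsilon^i,\qquad F\epsilon=\sum_{\epsilon_i=+}(-1)^{i-1}q^{-\sum_{j<i}\epsilon_j}\epsilon^i.$$

This is the action of [GLW, BPW] on an alternating tensor product of the fundamental representation and its dual. Substitution shows that it commutes with cups and caps.

The divided powers $E^{(a)}=E^a/[a]!$ and $F^{(a)}=F^a/[a]!$ are defined over $\mathbb Z[q^{\pm1}]$ and then specialized to $\Bbbk$. The vector $E^{(a)}\epsilon$ is a sum, with unit coefficients, of all words obtained by changing $a$ minus signs to plus signs. The same holds for $F^{(a)}$ with the signs reversed.

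Put $I_n=\{m:0\le m\le n,\ m\equiv n \bmod 2\}$ and

$$\Lambda_n=\bigoplus_{m,m'\in I_n}\mathrm{TL}(m,m'),\qquad V_n=\bigoplus_{m\in I_n}V(m).$$

For $r\in I_n$, let $P_r=\mathrm{TL}(r,-)$, a projective left $\Lambda_n$-module. Let $\Delta_r$ be its quotient by the span of matchings with fewer than $r$ through strands. The cup diagrams with source $r$ form a basis of $\Delta_r$. Finally, let $\omega^r_a=(-)^a(+)^{r-a}$ for $0\le a\le r$.

**Lemma 2.1.**

(a) *The vectors $V(t)\omega^r_a$, with $t:r\to m$ a cup diagram, form a basis of $V(m)$.*

(b) *For fixed $m,m'$, the matrices $V(t)$ are linearly independent.*

(c) *The module $1_\ell V_n$ has a filtration whose quotients are the $\Delta_r$ with $r\in I_n$ and $r\ge|\ell|$, each occurring once. Here $\ell\equiv n \bmod 2$.*

*Proof.* (a) Read $+$ as an opening bracket and $-$ as a closing bracket. The matched pairs of a word form a cup diagram $t$, and the unmatched letters form a word $\omega^r_a$. This is a bijection between words and such pairs. The vector $V(t)\omega_a^r$ is the original word plus multiples of words obtained by reversing some cups. Those words are lexicographically smaller if $-<+$. So the change of basis is unitriangular.

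(b) Bend all bottom endpoints to the top. A linear relation among the $V(t)$ becomes one among the basis vectors of $V(m+m')$ with $r=0$.

(c) Let $V_{\le r}$ be spanned by the basis vectors whose cup diagram has source at most $r$. By the cap–cup factorization, this is the submodule generated by the $V(s)$ with $s\le r$. The maps $t\mapsto V(t)\omega^r_a$ induce a map $\Delta_r^{\oplus(r+1)}\to V_{\le r}/V_{\le r-2}$, which is bijective on bases. Its $a$th summand has weight $r-2a$. ∎

**Proposition 2.2.**

(a) *$V_n$ has a finite resolution by finite sums of the $P_r$.*

(b) *$\mathrm{Ext}^i_{\Lambda_n}(V_n,V_n)=0$ for $i>0$.*

(c) *$\Lambda_n$ lies in the thick subcategory of $D(\Lambda_n)$ generated by $V_n$.*

(d) *The elements $F^{(a)}1_rE^{(b)}$, with $r\in I_n$ and $0\le a,b\le r$, form a basis of $\mathrm{End}_{\Lambda_n}(V_n)$. This algebra is $S_n$.*

*Proof.* (a) Filter $P_r$ by the number of through strands. The layer with $s$ through strands is a sum of copies of $\Delta_s$, indexed by cap diagrams $r\to s$. By induction and the horseshoe lemma, $\Delta_r$ has a finite resolution with $P_r$ in degree $0$ and finite sums of modules $P_s$, $s<r$, in positive degrees. Now apply Lemma 2.1(c).

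(b) Let $\Delta'_s$ be the right module obtained from $\Delta_s$ by reflection. The module $\Delta'_s\otimes_{\Lambda_n}P_r$ is $0$ for $r<s$ and is $\Bbbk$ for $r=s$. The resolution in (a) therefore gives, for $r\le s$,

$$\Delta'_s\otimes^{\mathbb L}_{\Lambda_n}\Delta_r\simeq\begin{cases}\Bbbk&r=s,\\0&r\ne s.\end{cases}$$

Resolving $\Delta'_s$ instead proves the same formula for $r>s$.

By (2), after rescaling each $V(m)$ by a power of $q$, the right module $V_n^\vee=\mathrm{Hom}_\Bbbk(V_n,\Bbbk)$ is the reflection of $V_n$. So it is filtered by the $\Delta'_s$. It follows that $V_n^\vee\otimes^{\mathbb L}_{\Lambda_n}V_n$ is a free $\Bbbk$-module in degree $0$. Its derived $\Bbbk$-dual is $\mathrm{RHom}_{\Lambda_n}(V_n,V_n)$.

(c) The thick subcategory contains each summand $1_rV_n$. By Lemma 2.1(c) and descending induction on $r$, it contains every $\Delta_r$. Hence it contains every $P_r$.

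(d) Suppose an endomorphism $\phi$ vanishes on $V(m)$ for all $m<r$. Then $\phi|_{V(r)}$ kills the image of every cup, and its image is killed by every cap. So replacing an adjacent $+-$ by $-+$ in a row or column index multiplies the matrix entry by a fixed unit. Thus $\phi|_{V(r)}$ is determined by its entries at the positions $(\omega^r_a,\omega^r_b)$.

The operator $F^{(a)}1_rE^{(b)}$ vanishes on $V(m)$ for $m<r$. Among the positions just listed it has exactly one nonzero entry, a unit at $(\omega^r_a,\omega^r_b)$. Subtracting multiples of these operators for increasing $r$ proves that they span. The same triangularity proves independence. Their number is $\sum_{r\in I_n}(r+1)^2=\binom{n+3}3$.

Cup diagrams embed each $V(m)$ in $V(n)$, so restriction to $V(n)$ is injective. The endomorphism algebra is therefore the algebra of operators on $V(n)$ generated by divided powers and weight idempotents. A diagonal change of basis removes the signs $(-1)^{i-1}$, giving the standard description of $S_q(2,n)$ [DG]. ∎

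**Lemma 2.3.** *Let $t$ be an identity, or a single cup or cap together with vertical strands. Let $f$ commute with $E$ and have entries in $G\cup\{0\}$, nonzero exactly where those of $V(t)$ are. Then $f=gV(t)$ for some $g\in G$.*

*Proof.* If $t$ is an identity, $f$ is diagonal. The operator $E$ has a unit entry between any two words differing in one letter, so all diagonal entries of $f$ agree.

If $t$ is a cup, no word in $Ef(\epsilon)=fE(\epsilon)$ has $++$ at the two new positions. This forces the two coefficients of $f(\epsilon)$ to have the same ratio as those of $V(t)\epsilon$. So $f=V(t)d$, with $d$ diagonal with entries in $G$. Since $V(t)$ is injective, $d$ commutes with $E$ and is scalar.

If $t$ is a cap, apply $fE=Ef$ to words with $--$ at the capped positions. In the same way $f=dV(t)$, and surjectivity of $V(t)$ shows that $d$ is scalar. ∎

## 3. Schur–Weyl duality over the sphere

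### Two Burnside categories

A *weighted set* is a finite set $A$ with a function $w:A\to G$. Weights multiply in products. The element $|A|=\sum_a w(a)\in\Bbbk$ determines $A$ up to weight-preserving bijection.

Let $\mathscr B$ be the following $(2,1)$-category. Objects are finite sets. Morphisms are matrices of weighted sets, composed by matrix multiplication. The 2-morphisms are entrywise weight-preserving bijections. Via $Z\mapsto G\times Z$, this is the Burnside category of free $G$-sets with finitely many orbits.

Define a second $(2,1)$-category $\mathscr T$ as follows.

* An object is a finite set $Z$ with a function $m:Z\to\mathbb N$. Write $[m]$ for a single point with value $m$.
* A morphism $A:Z\to Z'$ consists of a weighted set $A_{yx}(t)$ for each $x\in Z$, $y\in Z'$ and matching $t:m(x)\to m(y)$.
* A 2-morphism is a family of weight-preserving bijections.

To define composition, let $t'*t$ be the matching left after stacking and deleting closed circles. Let $O(t',t)$ be the weighted set of orientations of the deleted circles. Put

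$$(BA)_{zx}(t'')=\coprod_y\ \coprod_{t'*t=t''}B_{zy}(t')\times A_{yx}(t)\times O(t',t).$$

In any bracketing of an iterated composite, an element is a composable sequence of elements together with an orientation of all closed circles in the full stack. This description supplies the associators and proves the pentagon and unit identities.

Define $\Phi:\mathscr T\to\mathscr B$ by

$$\Phi(Z)=\coprod_{x\in Z}\{+,-\}^{m(x)},\qquad \Phi(A)_{(y,\epsilon'),(x,\epsilon)}=\coprod_tA_{yx}(t)\times\mathrm{Or}(t;\epsilon,\epsilon').$$

Here $\mathrm{Or}(t;\epsilon,\epsilon')$ is the weighted set of orientations of $t$ with the given boundary values. It has at most one element.

An element of $\Phi(BA)$, or of $\Phi(B)\Phi(A)$, is a composable pair of elements together with an orientation of the whole stack. The same holds for longer composites, so $\Phi$ is a pseudofunctor. Every matching has an orientation, so **$\Phi$ is injective on 2-morphisms** between any two given morphisms.

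We regard $\mathscr B$ and $\mathscr T$ as $\infty$-categories. Both are semiadditive under disjoint union, and $\Phi$ preserves sums. Multiplying all weights of a morphism by $g\in G$ defines a strict action of the monoidal groupoid $BG$ on each category, and $\Phi$ commutes with these actions.

### Stabilization

For a small semiadditive $\infty$-category $\mathscr C$, let $\mathrm{St}(\mathscr C)$ be the category of finite-product-preserving functors $\mathscr C^{op}\to\mathrm{Sp}$. Let $h:\mathscr C\to\mathrm{St}(\mathscr C)$ be the stable Yoneda functor. We use three standard facts; see [HA, §§4.8.1–4.8.2] and [GGN].

* The objects $hZ$ are compact generators. Sum-preserving functors from $\mathscr C$ to a presentable stable category extend uniquely to colimit-preserving functors on $\mathrm{St}(\mathscr C)$.
* The mapping spectrum from $hZ$ to $hZ'$ is the connective spectrum obtained by group-completing $\mathscr C(Z,Z')$.
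* The construction is monoidal. It therefore turns $BG$-actions and equivariant functors into $R$-linear categories and $R$-linear functors.

By the Barratt–Priddy–Quillen theorem, finite sets over a set $J$ group-complete to $\bigvee_J\mathbb S$. Hence $\mathrm{St}(\mathscr B)\simeq\mathrm{Mod}_R$, and $hZ$ is the $K$-theory of finite sets over $G\times Z$. This is the realization functor used in [LLS, AGW].

It also agrees with the box-map realization used in [AKW1]; compare [LLS2] and [AGW, Theorem 1.2]. Indeed, as the dimension grows, spaces of labelled little boxes converge to the mapping spaces of $\mathscr B$, and the collapse maps define a sum-preserving functor $\mathscr B\to\mathrm{Mod}_R$. By the first fact, such a functor is determined by its restriction to $BG\subset\mathscr B$. Both realizations restrict to $R$ with its translation action.

Put $\mathcal M=\mathrm{St}(\mathscr T)$, and write $\Phi:\mathcal M\to\mathrm{Mod}_R$ for the extension of $\Phi$. Let $\mathcal M_n\subset\mathcal M$ be the full localizing subcategory generated by $Q=\bigoplus_{m\in I_n}h[m]$. Set

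$$\mathbf\Lambda_n=\mathrm{End}(Q),\qquad \mathbf V_n=\Phi(Q).$$

By Barratt–Priddy–Quillen, these are free $R$-modules on matchings and on words, respectively. By construction $\pi_0\mathbf\Lambda_n=\Lambda_n$, and $\pi_0\mathbf V_n=V_n$ as a left $\Lambda_n$-module.

Morita theory [HA, §§4.8.4–4.8.5, §7.1.2] identifies $\mathcal M_n$ with right $\mathbf\Lambda_n$-modules. It also identifies $R$-linear colimit-preserving functors $\mathcal M_n\to\mathrm{Mod}_R$ with left $\mathbf\Lambda_n$-modules. Under these identifications $\Phi=-\otimes_{\mathbf\Lambda_n}\mathbf V_n$. Define the $R$-algebra

$$\mathbf S_n=\mathrm{End}(\Phi|_{\mathcal M_n})=\mathrm{End}_{\mathbf\Lambda_n}(\mathbf V_n).$$

Restriction of natural transformations gives algebra maps $\mathbf S_{n+2}\to\mathbf S_n$. The functor $\Phi|_{\mathcal M_n}$ lifts tautologically to a functor $\Phi_n:\mathcal M_n\to\mathrm{LMod}_{\mathbf S_n}$, compatibly with these maps.

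**Theorem 3.1.** *The $R$-module $\mathbf S_n$ is free of rank $\binom{n+3}3$, and its action on $\pi_0\mathbf V_n$ identifies $\pi_0\mathbf S_n$ with $S_n$. The functor $\Phi_n$ is an equivalence of categories.*

*Proof.* Write $M_{\mathbb Z}=H\mathbb Z\wedge M$. Then $(\mathbf\Lambda_n)_{\mathbb Z}=\Lambda_n$ and $(\mathbf V_n)_{\mathbb Z}=V_n$ are discrete. We use the Hurewicz theorem in the following form. A bounded-below spectrum with no negative homology is connective and has $\pi_0=H_0$. If all its homology vanishes, it is zero.

*Step 1: $\mathbf V_n$ is perfect.* Let $M$ be a connective $\mathbf\Lambda_n$-module such that $M_{\mathbb Z}$ is discrete and has a finite resolution by finite sums of the $P_r$. We show that $M$ is perfect by induction on the length of the resolution.

Each $P_r$ lifts to a summand of $\mathbf\Lambda_n$. Since $\pi_0M=H_0M$, the augmentation of the resolution lifts to a map $\mathbf P\to M$ from a finite sum of such summands. Its fibre is connective, and the homology of the fibre is the kernel of the augmentation. So the fibre is zero or has a shorter resolution. This completes the induction, and Proposition 2.2(a) lets us take $M=\mathbf V_n$.

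*Step 2: endomorphisms.* If $M$ is perfect and $M'$ is bounded below, then $\mathrm{Hom}_{\mathbf\Lambda_n}(M,M')$ is bounded below and

$$\mathrm{Hom}_{\mathbf\Lambda_n}(M,M')_{\mathbb Z}\simeq\mathrm{RHom}_{\Lambda_n}(M_{\mathbb Z},M'_{\mathbb Z}). \tag{3}$$

Both assertions hold for $M=\mathbf\Lambda_n$ and pass to shifts, cones and retracts.

By Proposition 2.2(b) and (d), the homology of $\mathbf S_n$ is $S_n$, concentrated in degree $0$. So $\mathbf S_n$ is connective and $\pi_0\mathbf S_n=S_n$. A $\Bbbk$-basis of $S_n$ defines a map from a free $R$-module to $\mathbf S_n$. This map is a homology isomorphism, hence an equivalence.

*Step 3: generation.* Consider the evaluation map

$$\mathrm{Hom}_{\mathbf\Lambda_n}(\mathbf V_n,\mathbf\Lambda_n)\otimes_{\mathbf S_n}\mathbf V_n\longrightarrow\mathbf\Lambda_n .$$

Both sides are bounded below. By (3), smashing with $H\mathbb Z$ gives the case $N=\Lambda_n$ of the map $\mathrm{RHom}(V_n,N)\otimes^{\mathbb L}_{S_n}V_n\to N$. That map is an equivalence for $N=V_n$, hence for $N=\Lambda_n$ by Proposition 2.2(c).

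So evaluation is an equivalence, and $\mathbf V_n$ is a compact generator of left $\mathbf\Lambda_n$-modules. By Morita theory it is an invertible $(\mathbf\Lambda_n,\mathbf S_n^{op})$-bimodule. Therefore $\Phi_n=-\otimes_{\mathbf\Lambda_n}\mathbf V_n$ is an equivalence. ∎

## 4. Lifting the cube of resolutions

Let $D$ be an annular link diagram with $N$ crossings, of which $N_+$ are positive and $N_-$ negative. Its quantum annular Burnside cube is a pseudofunctor $\mathsf K:\{0\to1\}^N\to\mathscr B$. It is constructed in [LLS2, LLS] for $G=1$ and in [AKW1] for finite $G$. The latter construction also works for $G=\mathbb Z$ [CGS]. We use the homological convention of [LLS, AGW]. The *quantum annular spectrum* is $\mathrm{Tot}(h\mathsf K)$, where $\mathrm{Tot}$ is the total cofibre desuspended $N_+$ times.

The set $\mathsf K(v)$ consists of the labellings of the circles of the resolution $D_v$ by $1$ and $X$. Let $m_v$ be the number of essential circles, ordered radially, and write their labels as $+=1$ and $-=X$. Let $Z_v$ be the set of labellings of the trivial circles, with the constant function $m=m_v$. Then $\mathsf K(v)=\Phi(Z_v)$. A *block* of a matrix is the submatrix obtained by fixing the labels of the trivial circles in its source and target.

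We use the following known properties of $\mathsf K$.

**(K1) Edges.** After forgetting weights, the edge matrices are the $0/1$ matrices of the annular saddle maps. Their blocks are as follows; see [AKW2, §2.2].

* If the number of essential circles does not change, each block is zero or the identity.
* If two adjacent essential circles merge, each nonzero block is a cap, and the new trivial circle is labelled $X$.
* If a trivial circle splits into two essential circles, each nonzero block is a cup, and the old circle is labelled $1$.

**(K2) Faces.** Each entry of a composite of two edges has at most one element, except in a *ladybug configuration*. There, either saddle splits the same circle $C$, labelled $1$. The other saddle then merges the two pieces into a circle $C'$, labelled $X$. All other circles keep their labels. Each of the two composites has two elements, indexed by the labellings $1\otimes X$ and $X\otimes1$ of the pieces. The face bijection between them does not depend on the labels of the other circles [LS, §5.4; LLS2]. This holds for every $G$, because forgetting weights gives the classical annular cube [AKW1, CGS]. Either ladybug convention may be used.

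**(K3) Weights.** The matrices $|\mathsf K(e)|$ are the saddle maps of [BPW], written in bases transported by isotopy from standard configurations. In these bases $U_q(\mathfrak{sl}_2)$ acts on $\bigoplus_{x\in Z_v}V(m_v)$ as in Section 2. Saddles commute with this action. So do the maps of cubes given by births, deaths, isotopies of diagrams and changes of the chosen bases. The matrix of each of these maps is the classical one, with every $1$ replaced by a power of $q$ [BPW, AKW1].

**Proposition 4.1.** *There is a pseudofunctor $\widetilde{\mathsf K}:\{0\to1\}^N\to\mathscr T$ with $\widetilde{\mathsf K}(v)=Z_v$ and $\Phi\widetilde{\mathsf K}\cong\mathsf K$. It is determined by $\mathsf K$ up to canonical isomorphism.*

*Proof. Edges.* By (K1), (K3) and Lemma 2.3, each nonzero block of $|\mathsf K(e)|$ equals $gV(t)$ for a single matching $t$ and some $g\in G$. Define the corresponding block of $\widetilde{\mathsf K}(e)$ to be one point of weight $g$ over $t$. Zero blocks lift to empty ones. All entries of $\mathsf K(e)$ have at most one element, so there is a unique isomorphism $\Phi\widetilde{\mathsf K}(e)\cong\mathsf K(e)$.

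*Faces.* Fix a square face from $u$ to $w$, and fix $x\in Z_u$ and $z\in Z_w$. Let $A$ and $A'$ be the $(z,x)$ blocks of the two composites of lifted edges. The cube $\mathsf K$ supplies an isomorphism $\beta:\Phi A\to\Phi A'$. We claim that $\beta=\Phi(\alpha)$ for some $\alpha:A\to A'$.

The existence of $\beta$ gives $\sum_t|A(t)|V(t)=\sum_t|A'(t)|V(t)$. By Lemma 2.1(b), $|A(t)|=|A'(t)|$ for all $t$, so some isomorphism $\alpha$ exists. If every entry of $\Phi A$ has at most one element, then necessarily $\Phi(\alpha)=\beta$.

Otherwise we are in a ladybug configuration. The circles $C$ and $C'$ are homologous mod $2$. They cannot both be essential, because changing the label from $1$ to $X$ would change the annular degree. So both are trivial, and each saddle splits $C$ into two trivial circles or two essential circles.

* If the pieces are trivial, the composite consists of two elements over the identity matching. They are indexed by the two labellings of the pieces.
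* If the pieces are essential, the composite is a cup followed by a cap in the same position. It again consists of two elements over the identity matching, namely the orientations of the closed loop. These correspond to the labellings $+-$ and $-+$ of the pieces.

Thus $\Phi A$ is diagonal, and each diagonal entry $(\epsilon,\epsilon)$ is identified with $A(\mathrm{id})$ through the labels of the pieces. The same holds for $A'$. By (K2), $\beta$ induces the same weight-preserving bijection $A(\mathrm{id})\to A'(\mathrm{id})$ for every $\epsilon$. This bijection is the required $\alpha$.

*Coherence.* For a directed edge path $\gamma$ from $u$ to $v$, let $\widetilde{\mathsf K}(\gamma)$ be the composite of its lifted edges. The structure of $\mathsf K$ gives an isomorphism $c_\gamma:\Phi\widetilde{\mathsf K}(\gamma)\to\mathsf K(u\le v)$.

Any two such paths differ by a sequence of moves across squares. By the claim, $c_{\gamma'}^{-1}c_\gamma$ is the image of a 2-morphism of $\mathscr T$. That 2-morphism is unique, since $\Phi$ is injective on 2-morphisms.

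Choose one path for each $u\le v$, and use these unique 2-morphisms as composition isomorphisms. The associativity identities hold after applying $\Phi$, so they hold in $\mathscr T$. The same unique 2-morphisms compare different choices of paths. ∎

Define the compact object

$$\langle D\rangle=\mathrm{Tot}(h\widetilde{\mathsf K})\in\mathcal M.$$

Give $x\in Z_v$ the degree

$$\#\{X\text{ labels in }x\}-\#\{1\text{ labels in }x\}-|v|-N_++2N_- .$$

The edges preserve this degree, so $\langle D\rangle$ is graded. This degree is the quantum degree of [LLS] plus the annular degree, which is exactly the grading in (1).

**Proposition 4.2.** *The graded equivalence class of $\langle D\rangle$ is an invariant of the oriented annular link.*

*Proof.* Reordering crossings only permutes the coordinates of the cube. For the other moves we make two observations.

*Rescaling.* Suppose two weighted cubes as above have the same unweighted cube. Suppose their linearizations are related by a diagonal isomorphism that has entries in $G$ and commutes with $E$. By Lemma 2.3, its entry at a generator $(x,\epsilon)$ over $v$ is an element $g(v,x)$ independent of $\epsilon$.

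The two lifts then have the same underlying sets and bijections. Their weights in the $(y,x)$ block of $u\le v$ differ by the factor $g(v,y)g(u,x)^{-1}$. So the diagonal morphisms with weights $g(v,x)$ give an equivalence of the lifts. By (K3), this proves invariance under changes of basis and isotopies of the diagram.

*Cancellation.* Suppose subsets $Z'_v\subset Z_v$ are closed under the edge maps. Restricting matrices defines a subcube $\widetilde{\mathsf K}'$ on these subsets and a quotient cube $\widetilde{\mathsf K}''$ on their complements. The sequence $\widetilde{\mathsf K}'\to\widetilde{\mathsf K}\to\widetilde{\mathsf K}''$ has empty composite and splits at every vertex. It therefore gives a cofibre sequence of totalizations in $\mathcal M$.

If the chain complex of one of these cubes is acyclic, then $\Phi$ of its totalization is zero by the Hurewicz theorem. The totalization lies in some $\mathcal M_{n'}$, so it is itself zero by Theorem 3.1. Thus removing an acyclic subcube or quotient cube does not change the totalization.

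*Reidemeister moves.* After an isotopy, a Reidemeister move takes place in a disc away from the seam used in [BPW]. It suffices to treat moves I and II and the braid-like move III. We use the reductions of [LS, §6], whose relevant features are recorded in [LLS, proof of Theorem 1].

These reductions successively remove subcomplexes and quotient complexes. Each is specified by resolutions of the crossings in the disc and by labels of closed circles inside the disc. Each is acyclic by cancellations of two kinds: merging such a circle labelled $1$, or splitting off such a circle labelled $X$. What remains is a face of the cube, identified with the cube of the simpler diagram, possibly with one extra small circle carrying a fixed label.

Circles inside the disc are trivial, so all these pieces are given by subsets of the $Z_v$. By (K1) and (K3), the cancelling maps remain bijections on generators, up to powers of $q$. So the pieces remain acyclic, and the cancellation observation removes them.

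The remaining face is a rescaling of the cube of the simpler diagram. If there is an extra circle, the rescaling is supplied by its birth map (label $1$) or its death map (label $X$). Finally, the total cofibre of a cube supported on a face is a suspension of the total cofibre of that face. This suspension and the grading shift are absorbed by the changes in $N_\pm$, as in [LS]. ∎

## 5. Proofs of the main results

### Proof of Theorem A

The assertions about $\mathbf S_n$ were proved in Section 3.

Let $D$ be the annular closure of $T$. A resolution of $D$ meets the seam in $n$ points. Each essential circle meets it an odd number of times, and each trivial circle an even number. So $m_v\in I_n$ for all $v$, and $\langle D\rangle\in\mathcal M_n$. Define

$$\mathbf X(T)=\Phi_n\langle D\rangle .$$

This module is perfect because $\langle D\rangle$ is compact and $\Phi_n$ is an equivalence.

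(1) By Proposition 4.1, its underlying $R$-module is $\mathrm{Tot}(h\mathsf K)$. An oriented matching preserves the sum of the boundary signs, so $\Phi$ splits as a sum of functors indexed by that sum $\ell$. Projection onto the $\ell$th summand is an element of $\pi_0\mathbf S_n$ acting on $V_n$ as $1_\ell$. By Theorem 3.1 it equals $1_\ell$. So $1_\ell\mathbf X(T)$ is the part of annular degree $\ell$. The statements about THH now follow from [LLS, Theorem 8] and [AGW, Theorems 1.1 and 1.2].

(2) Smashing the cube $\Phi_nh\widetilde{\mathsf K}$ with $H\mathbb Z$ gives the cube of discrete $S_n$-modules $\bigoplus_{x\in Z_v}V(m_v)$, with the saddle maps as edges. Its total complex is the quantum annular complex with the action of Section 2.

(3) Proposition 4.2 gives an equivalence in $\mathcal M$ between the objects attached to any two diagrams of $L$. The subcategory $\mathcal M_n$ is full. So if both objects lie in $\mathcal M_n$, the equivalence does too, whatever the intermediate diagrams were. Apply $\Phi_n$. For different values of $n$, use the larger one and the compatibility of the functors $\Phi_n$ with restriction.

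(4) Up to rescaling, a birth is the inclusion of the subcube on which the new circle is labelled $1$. Likewise, a death is the projection onto the part labelled $X$. A saddle is the map between two opposite faces of the lifted cube of a diagram with one more crossing. All three are morphisms in $\mathcal M$, with the usual degree shifts. Apply $\Phi_n$. ∎

### Proof of Corollary B

(1) Apply $\pi_0$ to the action map $\mathbf S_n\to\mathrm{End}_R(\mathbf X(T))$.

(2) Lusztig's symmetry operator is invertible on integrable modules and carries weight $\ell$ to weight $-\ell$. On each weight space, it and its inverse are $\mathbb Z[q^{\pm1}]$-combinations of products of divided powers [Lu, §5.2]. It therefore defines a unit $\sigma\in S_n$ with $\sigma1_\ell\sigma^{-1}=1_{-\ell}$. Its action gives an equivalence $1_\ell\mathbf X(T)\simeq1_{-\ell}\mathbf X(T)$. For $G=1$ one can simply take $\sigma$ to reverse all signs in every word.

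(3) Take $G=1$ and put $S=S_n\otimes\mathbb Z_{(p)}$. The simple $S$-modules are the simple modules $L(m)$, $m\in I_n$, of the Schur algebra over $\mathbb F_p$.

For $0\le j\le m$, the weight $m-2j$ space of $L(m)$ is spanned by $F^{(j)}v$, where $v$ is a highest weight vector. By simplicity, this vector is nonzero exactly when it can be raised to a nonzero multiple of $v$. Since $E^{(j)}F^{(j)}v=\binom mjv$, we obtain

$$1_{m-2j}L(m)\ne0\iff p\nmid\tbinom mj. \tag{4}$$

The algebra $S\otimes\mathbb Q$ is a product of endomorphism algebras of simple $\mathfrak{sl}_2$-modules, whose weight spaces have dimension at most one. So $1_\ell S1_\ell$ is a $\mathbb Z_{(p)}$-order in some $\mathbb Q^d$, and hence a subalgebra of $\mathbb Z_{(p)}^d$. Its prime spectrum is a union of $d$ closed copies of $\mathrm{Spec}\,\mathbb Z_{(p)}$, and two copies meet only if they share their closed point. Each connected component thus has one closed point, so $1_\ell S1_\ell$ is a product of local rings.

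Write $1_\ell=\sum e$ for the corresponding orthogonal idempotents. Each $eSe$ is local, so $Se$ is the projective cover of a simple module. Distinct summands $e,e'$ satisfy $eSe'=0$, so they cover different simple modules. The module $L(m)$ occurs exactly when $\mathrm{Hom}_S(S1_\ell,L(m))=1_\ell L(m)$ is nonzero.

Let $e_m$ be the summand of $1_m$ corresponding to $L(m)$. Idempotents split in the homotopy category of spectra, so we may put $Y_m=e_m\mathbf X(T)_{(p)}$. It is an invariant by Theorem A(3).

If $e$ also corresponds to $L(m)$, then $Se\cong Se_m$. So there are $a\in eSe_m$ and $b\in e_mSe$ with $ab=e$ and $ba=e_m$. Their actions give $e\mathbf X(T)_{(p)}\simeq Y_m$. Now take $\ell=n-2k$ and $m=n-2i$, and apply (4) with $j=k-i$. ∎

## 6. The cohomological convention

The spectra in [AKW1, AKW2] have Khovanov homology as their *cohomology*. They realize the cube obtained from $\mathsf K$ by reversing arrows and transposing matrices, with the corresponding overall shift. Conventions for the dual $G$-action may differ by $q\mapsto q^{-1}$, which does not affect which maps are equivariant.

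**Corollary 6.1** ([AKW1, Conjecture 1.4]). *Let $G=\mathbb Z/r$, and let $L$ be the closure of an $(n,n)$-tangle. The spectrum $\mathcal X^r_{\mathbb A_q}(L)$ of [AKW1] underlies an $\mathbf S_n$-module that is an invariant of $L$. There is a ring homomorphism*

$$S_n^{op}\to\pi_0\mathrm{End}_R\big(\mathcal X^r_{\mathbb A_q}(L)\big)$$

*inducing the $U_q(\mathfrak{sl}_2)$-action of [BPW] on cohomology.*

*Proof.* By (2), every nonzero edge block of the transposed cube is again of the form $gV(t)$. The ladybug faces have the same description as before, because the transpose of a cup followed by a cap is again a cup followed by a cap. So the proof of Proposition 4.1 applies. The proof of Proposition 4.2 applies with subcubes and quotient cubes interchanged. Applying $\Phi_n$ gives an invariant $\mathbf S_n$-module.

Formula (2) also shows that $u\mapsto u^{\mathsf T}$ is an anti-automorphism of $S_n=\mathrm{End}_{\Lambda_n}(V_n)$. Send $u$ to the self-map given by $u^{\mathsf T}\in\pi_0\mathbf S_n$. Since $G$ is finite, the cochain complex is the $\Bbbk$-linear dual of the chain complex. This self-map therefore induces $u$ on cohomology. ∎

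The opposite algebra appears only because cohomology is contravariant. The case $G=1$ gives lifts of $E,F,H$ to the annular Khovanov spectrum that satisfy the $\mathfrak{sl}_2$ relations.
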